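# Bayesian Agreement in Polylogarithmically Many Bits When One Signal Is Smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Bayesians with a common prior can bring their beliefs within ε of each other by exchanging O(1/ε²) bits, and they may need log(1/ε) bits. Aaronson asked where the truth lies. We show that polylog(1/ε) bits suffice as soon as one coordinate of one agent's signal is smooth and consistently informative. All other information may be correlated arbitrarily. Consequently, the smoothed complexity of agreement is polylogarithmic. If every agent holds a conditionally independent continuous signal, however weak, the complexity is Θ(log(1/ε)) for any number of agents and states. The question for priors with no smoothness remains open.

## 1 Introduction

The agreement theorem of Aumann (1976) is a cornerstone of the theory of interactive beliefs: agents with a common prior cannot hold commonly known but different posteriors. Geanakoplos and Polemarchakis (1982) showed that agents reach consensus by repeatedly announcing their posteriors. Aaronson (2005) asked how long a conversation must be. He proved that O(1/(δε²)) bits bring two posteriors within ε with probability 1−δ, however much the agents know. His lower bound was only Ω(log(1/ε)), and he left this exponential gap as an open problem.

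The difficulty comes from the interaction between signals. An announced opinion changes the meaning of the listener's private information. The listener forms a new private opinion, and announcing it has the same effect on the speaker.

We show that a small amount of smoothness lets the agents break this cycle. Our main result (Theorem 1) is the following:

> *If one agent observes one real number that is smoothly distributed and whose higher values are always good news, then polylog(1/ε) bits suffice, whatever else the agents know.*

The number may be only weakly informative and need not be independent of anything. Its owner hides the rest of his opinion in a slight distortion of his report of the number. With small probability he sends a decoy instead, chosen to cancel what the listener could infer from the distortion. The listener then lands on the speaker's opinion and has nothing to add.

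Two further results follow this one. First, every question about every prior is within γ of a question on which agreement costs poly(1/γ, 1/δ, log(1/ε)) bits (Corollary 1). Second, with conditionally independent side signals we find the exact order of growth for any number of agents and states. When the other information is boundedly informative, we also find the leading constant (Theorem 2).

These results close Aaronson's gap, up to the power of the logarithm, for smooth priors and in the smoothed sense. They do not close it in the worst case. They do show that any polynomial lower bound would have to rest on examples that an arbitrarily small fixed perturbation destroys.

**Structure of the paper.** Section 2 states and proves the main theorem. Section 3 derives the smoothed bound. Section 4 treats many agents and states, and Section 5 lists what remains open. Auxiliary proofs are in the appendices.

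**Related literature.** The closest work is Aaronson (2005). We know of no published improvement of either of his bounds, for general priors or for the classes studied here. He also showed that announcing expectations can take almost 1/ε² bits, and that an "attenuated" protocol does better on such examples. Lemma 1 is a multiplicative version of his potential argument, and our lower bounds adapt his counting argument.

Frongillo, Neyman, and Waggoner (2023) and Kong and Schoenebeck (2023) study when agreement implies accuracy. Collina, Goel, Gupta, and Roth (2025) obtain agreement under tractable relaxations of Bayesian rationality. Their convergence bounds are polynomial in 1/ε. If all signals are conditionally independent, exchanging likelihood ratios ends the conversation, and agreement aggregates all information (Mossel, Sly, and Tamuz, 2011). In our setting the information is unrestricted apart from the smooth part, and in general it is not aggregated.

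Several ingredients come from elsewhere. Measuring complexity after a small perturbation is the smoothed analysis of Spielman and Teng (2004), and privately observed perturbations go back to Harsanyi (1973). Hiding a small shift in a continuous variable is the idea of dithering (Schuchman, 1964). Messages that inform about one variable while being independent of another are studied by Strack and Yang (2024). Correcting moments with Legendre polynomials is a standard device, used for instance by Diakonikolas, Kane, and Stewart (2017). Our monotonicity condition is a uniform version of good news in the sense of Milgrom (1981).

## 2 Agreement with One Smooth Coordinate

A state ω in a finite set Ω and the agents' private signals are drawn from a common prior. In a *protocol*, agents send public messages over a noiseless channel. Each message depends on the sender's signal, the earlier messages, and the sender's private coins. The earlier messages determine who speaks next and when the conversation ends. The *cost* is the maximal number of bits sent. An agent's *belief* is the conditional distribution of ω given that agent's signal and the transcript T. An agent's own message never changes that agent's belief.

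**Definition 1.** A protocol achieves *(ε,δ)-agreement* if, with probability at least 1−δ, all final beliefs are within ε of each other in every coordinate.

Throughout, ε, δ ∈ (0,1). Until Section 4 there are two agents and Ω = {0,1}. This covers agreement on the expectation of any function f of the signals with values in [0,1]: let f be the conditional probability that ω = 1.

Alice observes x, and Bob observes (y,v). The variables x and y take values in arbitrary finite sets, the joint distribution of (ω,x,y) is arbitrary, and v ∈ [0,1].

**Definition 2.** Let A ≥ 1 and 0 < a ≤ 1. The prior is *(A,a)-smooth* if, given (ω,x,y), the variable v has a positive density $q_{\omega xy}$ such that

$$|q_{\omega xy}^{(j)}|\le A^j\,j!\;q_{\omega xy}\quad\text{for all } j\ge1, \tag{S}$$

$$(\ln q_{1xy})'-(\ln q_{0x'y'})'\ge a \quad\text{for all } x,y,x',y'. \tag{M}$$

Only triples of positive probability are considered.

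Condition (S) is analyticity, and (M) says that a higher v always favors ω = 1. For instance, let the density be proportional to $\exp(b_{\omega xy}v)$. Both conditions hold if all slopes satisfy $|b_{\omega xy}|\le A$ and every slope in state 1 exceeds every slope in state 0 by at least a.

**Theorem 1 (agreement for smooth priors).** *For every (A,a)-smooth prior, (ε,δ)-agreement can be achieved at a cost bounded by a fixed polynomial in A, 1/a, 1/δ, and log(2/ε).*

*If (M) holds and (S) holds only for j ≤ m, where m ≥ 3, the cost is $O(\varepsilon^{-4/m}\log^2(2/\varepsilon))$, with a constant depending only on A, a, δ, and m.*

The mechanism is easiest to see in a linear case.

*Example 1 (decoys).* Let f = g(x,y) + γv, where v is uniform and independent of (x,y). Suppose that Alice's expectation of g is a publicly known number g₀. Suppose that Bob's is g₀ + γe(y), with e(y) very small. His opinion about f is then g₀ + γ(v + e(y)).

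If Bob reports s = v + e(y), then away from the endpoints the report says nothing about y. However, Alice knows that v = s − e(y). Her opinion becomes g₀ + γ(s − E[e(y) | x]), which is private, so the disagreement persists.

Now let Bob send, with a small probability τ, the decoy s = v − (1−τ)e(y)/τ. Away from the endpoints the report is still uninformative about y, and the mean of v given (y,s) is exactly s. Alice's opinion is therefore g₀ + γs. It equals Bob's whenever he did not send the decoy.

In general the decoy must correct many moments of v rather than one. The agents must also first make the discrepancy small, which is the purpose of the following lemma, proved in Appendix A.

**Lemma 1 (rough agreement).** *Let n agents hold signals x₁,…,xₙ with finitely many values. Let F₁,…,F_M be random variables in [0,1], and let η, κ, δ ∈ (0,1). Write $\hat F_j=E[F_j\mid T]$ and $\hat F_{ij}=E[F_j\mid x_i,T]$, and put $N=\lceil 48nM^2\delta^{-2}\eta^{-2}\ln(2/\kappa)\rceil$.*

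*(a) There is a protocol of cost at most N after which, with probability at least 1−δ,*

$$|\hat F_{ij}-\hat F_j|\le\eta(\hat F_j+\kappa)\quad\text{for all } i,j. \tag{1}$$

*(b) At cost O(NM log(2/κ)), one can ensure in addition that $|\hat F_{1j}-\hat F_j|\le\kappa$ for all j with probability one.*

The cost is polynomial in 1/η but only polylogarithmic in 1/κ. For analytic densities we will need only a polylogarithmic value of 1/η.

**Proof of Theorem 1.** Below, c is a sufficiently small absolute constant. The letter C denotes absolute constants that do not depend on c. We use an integer k ≥ 2 and a number w ≤ 1/(100A) such that 1/(2w) is an integer, and we assume (S) for j ≤ k+1. Put

$$\tau=\frac{\delta}{20},\quad r=\frac{c\,\tau aw}{k^4},\quad \eta=\frac{r^2}{k^2},\quad \kappa=\frac{c\varepsilon^2}{k},\quad \zeta=2(k+1)(Aw)^{k+1}.$$

In Step 6 we choose k and w so that

$$\zeta\le\min\{r^2,\ c\varepsilon\}. \tag{2}$$

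*Step 1: localization.* Bob divides [0,1] into intervals of length 2w and announces the one containing v. We condition on this message and rescale the interval, so that v becomes t ∈ [−1,1].

From now on q denotes twice the conditional density of t given (ω,x,y). It averages to 1 on [−1,1] and satisfies

$$|q^{(j)}|\le (Aw)^j j!\,q\qquad(1\le j\le k+1). \tag{3}$$

In particular, 1/2 ≤ q ≤ 2. Condition (M) holds with aw in place of a. By Taylor's theorem,

$$q(t)=\sum_{j=0}^k h_jt^j+R(t),\qquad |h_j|\le2,\qquad |R|,|R'|\le\zeta, \tag{4}$$

where the coefficients $h_j$ and the remainder R depend on (ω,x,y).

*Step 2: rough agreement.* The agents run the protocol of Lemma 1(b) on the signals x and y, with Alice as agent 1 and failure probability δ/2. They apply it to the 2k+4 variables

$$\mathbf 1_{\omega=\theta}\quad\text{and}\quad \mathbf 1_{\omega=\theta}\,\frac{2+h_j}{4}\qquad(\theta\in\{0,1\},\ 0\le j\le k).$$

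These messages do not use t, so its distribution given (ω,x,y) is unchanged. Fix the transcript T so far. Call y *typical* if Bob's inequalities in (1) hold. Bob knows whether y is typical, and it is typical with probability at least 1−δ/2.

Let $p_\theta=P(\omega=\theta\mid T)$. Suppose first that $p_\theta<\varepsilon/16$ for some θ. Then Alice assigns θ probability at most $p_\theta+\kappa\le\varepsilon/8$. A typical y gives θ probability at most $2(p_\theta+\kappa)\le\varepsilon/4$, and conditioning on t multiplies this by at most 4. The agents stop, and they agree whenever y is typical.

Assume henceforth that $p_0,p_1\ge\varepsilon/16$, so that $\kappa\le p_\theta$. Define

$$Q^\theta(t)=E[\mathbf 1_{\omega=\theta}\,q(t)\mid T],$$

where t is a fixed argument and the expectation is over (ω,x,y). Define $Q_A^\theta$ and $Q_B^\theta$ in the same way, conditioning also on x and on y respectively. All these functions inherit (3), and $p_\theta/2\le Q^\theta\le2p_\theta$.

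For each j, Alice's expectation of $\mathbf 1_{\omega=\theta}h_j$ is within 6κ of the public one. For typical y, Bob's is within $12\eta p_\theta$. Summing over j in (4) and using (2), we get on [−1,1]

$$|Q_A^\theta-Q^\theta|\le C(k\kappa+\zeta p_\theta)\le Cc\,\varepsilon\,p_\theta, \tag{5}$$

and, for typical y,

$$|Q_B^\theta-Q^\theta|+|(Q_B^\theta-Q^\theta)'|\le C(k^2\eta+\zeta)p_\theta\le Cr^2p_\theta. \tag{6}$$

*Step 3: the meaning of a report.* Let S = [−1+2r, 1−2r]. For s ∈ S, let $D_s$ be the point mass at s and let $U_s$ be the uniform distribution on [s−r, s+r]. Put

$$\rho_s=(1-\tau)D_s+\tau U_s,\qquad \bar Q^\theta(s)=\int Q^\theta\,d\rho_s,\qquad L(s)=\ln\frac{\bar Q^1(s)}{\bar Q^0(s)}.$$

The function L is public, and |L′| ≤ C. We will arrange that Alice's log-odds after the report s are almost exactly L(s).

For typical y, Bob's log-odds are $L_B(t)=\ln(Q_B^1(t)/Q_B^0(t))$. The logarithmic derivative of a mixture is a weighted average of the logarithmic derivatives of its components. Hence (M) gives $L_B'\ge aw$. By (3), we also have $|L_B''|\le C$.

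The distribution $\rho_s$ is symmetric about s. So (3) for j = 2, 3 shows that $\bar Q^\theta-Q^\theta$ and its derivative are at most $Cr^2p_\theta$ in absolute value. Together with (6), this gives

$$|L-L_B|+|L'-L_B'|\le Cr^2\quad\text{on } S.$$

Therefore, for each s ∈ S there is a unique point φ(s) with $L_B(\varphi(s))=L(s)$, and

$$|\varphi(s)-s|\le\frac{Cr^2}{aw}=\frac{Cc\,\tau r}{k^4}\le r,\qquad |\varphi'(s)-1|\le\frac{Cr^2}{(aw)^2}\le\tau. \tag{7}$$

The second bound follows from $\varphi'(s)=L'(s)/L_B'(\varphi(s))$. The map φ depends on y and is known to Bob. If y is not typical, set φ(s) = s.

*Step 4: the decoys.* Let $P_j$ be the Legendre polynomials. Under the uniform distribution on [−1,1] they are orthogonal, and $P_j$ has second moment 1/(2j+1). On that interval, $|P_j|\le1$ and $|P_j'|\le j^2$. Define

$$\pi_s(t)=\frac{1-\tau}{\tau}\sum_{j=1}^k(2j+1)\Big[P_j(0)-P_j\Big(\frac{\varphi(s)-s}{r}\Big)\Big]P_j\Big(\frac{t-s}{r}\Big).$$

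By (7), on [s−r, s+r] we have $|\pi_s|\le Ck^4|\varphi(s)-s|/(\tau r)\le1$. Thus

$$\sigma_s=(1-\tau)D_{\varphi(s)}+\tau(1+\pi_s)U_s$$

is a nonnegative measure. By orthogonality, $\sigma_s$ and $\rho_s$ assign the same integral to $P_j((t-s)/r)$ for j = 0,…,k. They therefore agree on all polynomials of degree at most k, and (4) yields

$$\Big|\int q\,d\sigma_s-\int q\,d\rho_s\Big|\le2\zeta. \tag{8}$$

Knowing y and t, Bob draws a report in one of three mutually exclusive ways.

- *Sincere report.* If t = φ(s) for some s ∈ S, he draws this s with probability (1−2τ)(1−τ)/φ′(s).
- *Decoy.* He draws s from $S\cap[t-r,t+r]$ with density $(1-2\tau)\,\tau\,(1+\pi_s(t))/(2r)$.
- *Pass.* With the remaining probability he draws the symbol ⊥.

The first two options have total probability at most (1−2τ)(1+2τ) ≤ 1, so the rule is well defined. The set S is divided into O(1/ε) intervals of length at most cε. Bob announces ⊥ or the interval containing s, without saying which option he used. This ends the protocol.

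*Step 5: the final beliefs.* Change variables by t = φ(s) in the sincere option. Given (ω,x,y), the report then has density $\tfrac12(1-2\tau)\int q\,d\sigma_s$ on S. By (8), (5), and (2),

$$\Big|E\Big[\mathbf 1_{\omega=\theta}\int q\,d\sigma_s\;\Big|\;x,T\Big]-\bar Q^\theta(s)\Big|\le Cc\,\varepsilon\,\bar Q^\theta(s).$$

Integrate over the announced interval and use |L′| ≤ C. It follows that, whatever x is, Alice's final log-odds are within Ccε ≤ ε of L(s).

If y is typical and the report is sincere, Bob's log-odds are $L_B(t)=L(s)$. The two beliefs are then within ε.

It remains to bound the probability that the report is not sincere. By (7), φ(S) contains [−1+3r, 1−3r]. The density of t is at most 1, so t falls outside this interval with probability at most 6r ≤ 6τ. Inside it, the report is sincere with probability at least 1−4τ. The total failure probability is at most δ/2 + 10τ = δ.

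*Step 6: the cost.* Steps 1 and 4 use O(log(1/w) + log(2/ε)) bits. Step 2 uses $O(k^3\delta^{-2}\eta^{-2}\log^2(2/\kappa))$ bits.

If (S) holds for all j, take w between 1/(200A) and 1/(100A), and take k to be a large constant multiple of log(2A/(aδε)). Then (2) holds, because ζ decays exponentially in k. The cost is polynomial in A, 1/a, 1/δ, and log(2/ε).

If (S) holds for j ≤ m, take k = m−1 and let w be of order $c'\varepsilon^{1/m}$, with c′ small in terms of A, a, δ, and m. Then ζ is of order $w^m$ and r² is of order w². Since m ≥ 3, condition (2) holds. As η is of order w², the cost is $O(\varepsilon^{-4/m}\log^2(2/\varepsilon))$. ∎

## 3 Implications for Smoothed Complexity

Consider any instance of Aaronson's problem: a prior on pairs (x,y) and a function f(x,y) ∈ [0,1]. For γ ∈ (0,1), let Bob also observe an independent uniform v ∈ [0,1], and put

$$f_\gamma(x,y,v)=(1-\gamma)f(x,y)+\gamma\,\frac{1+v}{3}.$$

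Then $|f_\gamma-f|\le\gamma$ everywhere.

**Corollary 1 (smoothed complexity).** *For every prior and every f, the agents can reach (ε,δ)-agreement on the expectation of $f_\gamma$ at a cost polynomial in 1/γ, 1/δ, and log(2/ε). For some f they need $\log_2\big(\gamma(1-\delta)/(6\varepsilon)\big)$ bits.*

*Proof.* Let ω = 1 with probability $f_\gamma$. The densities $q_{1xy}$ and $q_{0xy}$ are proportional to $f_\gamma$ and $1-f_\gamma$. These two functions are linear in v, take values in [γ/3, 1], and have slopes ±γ/3. So the prior is (1, 2γ/3)-smooth, and Theorem 1 applies.

For the lower bound, let x and y be constant. Bob's expectation is uniform on an interval of length γ/3. After K bits, Alice's expectation takes at most $2^K$ values. The probability of agreement is therefore at most $2^K\cdot6\varepsilon/\gamma$. ∎

Thus the polynomial part of the cost is governed by the size of the perturbation. Further accuracy costs only a polylogarithmic factor.

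## 4 Many Agents and Many States

Let there be n ≥ 2 agents, and let Ω = {0,…,d} with d ≥ 1. Agent i holds a *background signal* $x_i$ with finitely many values. The joint distribution of (ω, x₁,…,xₙ) is arbitrary. Agent i also holds a *side signal* $z_i$. Given ω, the side signals are independent of each other and of the background.

We identify a side signal with its vector z ∈ ℝᵈ of log-likelihood ratios against state 0, and we put z(0) = 0. We call the signal *continuous* if this vector is finite and has a density λ in state 0. Its density in state ω is then $e^{z(\omega)}\lambda(z)$. An example is the ω-th unit vector observed with Gaussian noise of arbitrarily large variance.

**Theorem 2 (tight bounds with side signals).** *Fix n, d, δ, and the distributions of n continuous side signals.*

*(a) For every background, (ε,δ)-agreement can be achieved at cost O(log(2/ε)). The constant does not depend on the background.*

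*(b) Suppose that P(ω = θ | x₁,…,xₙ) ≥ β > 0 for all θ, almost surely. Then cost nd·log₂(1/ε) + O(1) suffices. The constant depends on the background only through β.*

*(c) Suppose that there are no background signals, the prior has full support, and the side signals have bounded densities in every state. Then every protocol achieving (ε,δ)-agreement has cost at least nd·log₂(1/ε) − O(1).*

No differentiability is assumed here. The role of the Legendre correction is played by the following lemma, proved in Appendix B. It says that an agent can add a small private shift to a continuous signal without affecting the distribution of the report in any state.

**Lemma 2 (hiding a shift).** *For every continuous side signal z and every δ > 0, there are η₀ > 0, a compact set K ⊂ ℝᵈ, and a function ν ≥ 0 on K with the following property. For every u ∈ ℝᵈ with $\|u\|_\infty\le\eta_0$, some randomized function of z with values s ∈ K ∪ {⊥} satisfies, in every state ω:*

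1. *on K, the report s has density $e^{s(\omega)}\nu(s)$, which does not depend on u;*
2. *s = z + u with probability at least 1−δ.*

**Proof of Theorem 2.** (a) Apply Lemma 2 to each side signal with failure probability δ/(2n), and take a common η₀ ≤ 1. Let c be a small constant depending on the fixed data.

The agents first run Lemma 1(a) on their background signals and the indicators of the states. They use η = η₀/4, κ = cε, and failure probability δ/2. Let p be the resulting public belief, and let $p_i$ be the belief given the transcript and $x_i$. Define

$$e_i(\omega)=\ln\frac{p_i(\omega)+\kappa}{p(\omega)+\kappa},\qquad u_i(\omega)=e_i(\omega)-e_i(0).$$

If (1) holds, then $|e_i|\le2\eta$, and so $\|u_i\|_\infty\le\eta_0$. Agent i generates $s_i$ from $z_i$ by Lemma 2, using the shift $u_i$ if it satisfies this bound and the shift 0 otherwise. The agent announces ⊥ or the cube containing $s_i$ in a fixed grid of side cε. The first phase costs O(log(2/ε)) bits, and the second costs nd·log₂(1/ε) + O(1).

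With probability at least 1−δ, we have $s_i=z_i+u_i$ for every i. Consider this event. Given the state, the background, and the first phase, the final announcements are independent. By Lemma 2, their distributions depend on the state only. The likelihood of agent j's announcement in state ω is proportional to $e^{s_j(\omega)}$, up to a factor $e^{\pm c\varepsilon}$. Up to such factors, agent i's final belief is proportional to

$$p_i(\omega)\exp\Big(z_i(\omega)+\sum_{j\ne i}s_j(\omega)\Big).$$

The exponent is bounded because the reports lie in fixed compact sets. Replacing $p_i$ by $p_i+\kappa$ therefore changes the normalized vector by O(cε). After this replacement the vector is proportional to

$$(p(\omega)+\kappa)\exp\Big(\sum_{j=1}^n s_j(\omega)\Big),$$

which does not depend on i. For small c, all beliefs are within ε of each other.

(b) Run the first phase with κ = β and η = η₀/8, at cost O(1). Since p ≥ β, inequality (1) gives $|p_i/p-1|\le2\eta$. Put $e_i=\ln(p_i/p)$, so that again $\|u_i\|_\infty\le\eta_0$, and continue as in (a). The replacement of $p_i$ by $p_i+\kappa$ is no longer needed.

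Part (c) is proved in Appendix C. ∎

## 5 Conclusion

Three questions remain.

**Priors without smoothness.** Our bounds deteriorate as the smooth coordinate becomes uninformative. They give no improvement for arbitrary finite priors, and we do not know whether polylog(1/ε) bits suffice there.

**The failure probability.** The agents disagree when a decoy is sent, and the listener cannot tell whether this has happened. Making decoys rarer requires closer rough agreement, which is why the cost in Theorem 1 is polynomial in 1/δ. We do not know whether logarithmic dependence on 1/δ can be combined with our dependence on ε.

**The power of the logarithm.** We have not optimized the polynomial in Theorem 1. Theorem 2 suggests that the right order for analytic priors may be log(1/ε).

## Appendix A. Proof of Lemma 1

(a) Call a transcript *settled* if each of the 2nM events

$$\{\pm(\hat F_{ij}-\hat F_j)>\eta(\hat F_j+\kappa)\}$$

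has conditional probability at most δ/(4nM). While the transcript is not settled, take the first event that violates this bound. Its agent i knows whether it has occurred and announces this with one bit. The protocol stops at a settled transcript or after N announcements.

Consider the potential $\Phi=\sum_j\ln(\hat F_j+\kappa)$. It ranges over an interval of length at most M ln(2/κ). Any message multiplies $\hat F_j+\kappa$ by a factor $1+\xi_j$, where $\xi_j$ has conditional mean zero. The expected decrease of Φ is therefore

$$\sum_j E[\xi_j-\ln(1+\xi_j)],$$

and every integrand is nonnegative.

When the answer is "yes", the new $\hat F_j$ is the average of $\hat F_{ij}$ over the event, so $|\xi_j|>\eta$. For such values, $\xi_j-\ln(1+\xi_j)\ge\eta^2/6$. Each announcement thus lowers Φ by at least δη²/(24nM) in expectation.

The expected number of announcements is consequently at most 24nM² ln(2/κ)/(δη²) ≤ δN/2. By Markov's inequality, the final transcript is settled with probability at least 1−δ/2. At a settled transcript, (1) fails with conditional probability at most δ/2.

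(b) At the start, and after every one-bit announcement, let agent 1 announce for each j the interval containing $\hat F_{1j}$ in a fixed grid of mesh κ. Whether the transcript is settled is tested after this message. The message leaves $\hat F_{1j}$ unchanged. Afterwards $\hat F_j$ is an average of values in the announced interval, so it lies in that interval too. The extra messages do not increase Φ in expectation, and the analysis of (a) applies unchanged. ∎

## Appendix B. Proof of Lemma 2

Write $V(z)=(e^{z(\omega)})_{\omega\in\Omega}$, and put τ = δ/4, where we may assume δ < 1. We first show that almost every likelihood ratio can be reproduced by pooling values of z. We then use such pools as decoys.

**Pools.** Let B be the set of ξ ∈ ℝᵈ such that

$$(1,\xi)=\int g(z)V(z)\lambda(z)\,dz$$

for some bounded measurable g ≥ 0. This set is convex. Taking g proportional to the indicator of a small ball shows that the closure of B contains the coordinatewise exponential exp(z) of every z in the support of λ. The boundary of a convex set has Lebesgue measure zero, and exp is a diffeomorphism. Hence exp(z) lies in the interior of B almost surely in every state.

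Choose a compact set K ⊂ exp⁻¹(int B) that has probability at least 1−τ in every state. Choose ρ > 0 so that the closed ρ-neighborhood K′ of K also lies in exp⁻¹(int B). The compact set exp(K′) is covered by finitely many simplices with vertices in B. Take convex combinations of the functions g attached to these vertices. This gives a constant G and a jointly measurable family of functions $g_t$, t ∈ K′, with

$$0\le g_t\le G,\qquad \int g_t(z)V(z)\lambda(z)\,dz=V(t). \tag{9}$$

Put α = τ/(2G), and define ν = (1−τ)(1+α)λ on K.

**Sincere reports.** Let $m_u(s)=\min\{\lambda(s),\lambda(s-u)\}$ for s ∈ K, and $m_u=0$ elsewhere. With probability 1−τ the agent is in sincere mode. In this mode the agent outputs z + u with probability $m_u(z+u)/\lambda(z)$, and ⊥ otherwise.

In state ω, this contributes the density $(1-\tau)m_u(s)e^{s(\omega)-u(\omega)}$, where u(0) = 0. The density still missing on K is

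$$R_\omega(s)=(1-\tau)e^{s(\omega)}\big[(1+\alpha)\lambda(s)-m_u(s)e^{-u(\omega)}\big].$$

It vanishes where λ(s) = 0. Elsewhere $R_0(s)>0$ and

$$\frac{R_\omega(s)}{R_0(s)}=e^{s(\omega)}\left(1+\frac{m_u(s)\,(1-e^{-u(\omega)})}{(1+\alpha)\lambda(s)-m_u(s)}\right).$$

Since $m_u\le\lambda$, the last fraction is at most $(e^{\eta_0}-1)/\alpha$ in absolute value. For small η₀ we can therefore write $(R_\omega(s))_{\omega}=R_0(s)V(t(s))$ with t(s) ∈ K′. Translation is continuous in L¹, so for small η₀ we also have

$$\int_K R_0(s)\,ds\le\alpha+\|\lambda-\lambda(\cdot-u)\|_1\le2\alpha.$$

**Decoys.** With probability τ the agent is in decoy mode. In this mode the agent outputs s ∈ K with density $R_0(s)g_{t(s)}(z)/\tau$, and ⊥ otherwise. This density has total mass at most 2αG/τ = 1. By (9), it contributes exactly $R_\omega(s)$ in state ω. This proves property 1.

In state ω, the probability that s = z + u is at least

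$$(1-\tau)\int_K m_u(s)e^{s(\omega)-u(\omega)}\,ds.$$

As u → 0, this tends to (1−τ)P(z ∈ K | ω) ≥ (1−τ)² > 1−δ. Property 2 follows after decreasing η₀. ∎

## Appendix C. Proof of Theorem 2(c)

Let Z be the posterior given all side signals. Its coordinates are positive almost surely. Each final belief $b_i$ is a conditional expectation of Z, so the conditional Markov inequality gives

$$P(b_i(\theta)<\beta)\le2P(Z(\theta)<2\beta).$$

Put c = (1−δ)/2. We can thus fix β > 0, independently of the protocol and of ε, so that all coordinates of all beliefs are at least β with probability at least 1−c. Let E be the event that this holds and the agents agree. Then P(E) ≥ c.

The probability of a transcript given the signals is a product of functions of the individual signals. This has two consequences. First, z₁,…,zₙ remain independent given (ω,T). Second, agent i's vector of log-odds equals $z_i+\ell_i(T)$ for some function $\ell_i$. On E we therefore have

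$$\|z_i+\ell_i(T)-z_j-\ell_j(T)\|_\infty\le2\varepsilon/\beta\quad\text{for all } i,j.$$

Call a value of (ω,T) *good* if the conditional probability of E is at least c/2. Good values have total probability at least c/2.

Fix a good value and an agent i. Conditioning on the signal of another agent and using independence, we find a cube of side 4ε/β that contains $z_i$ with conditional probability at least c/2. By independence again, the product of these n cubes has conditional probability at least (c/2)ⁿ. Given ω alone, the same product has probability $O(\varepsilon^{nd})$, because the densities are bounded.

Hence each good value has probability $O(\varepsilon^{nd})$. There must be $\Omega(\varepsilon^{-nd})$ transcripts, and the cost is at least nd·log₂(1/ε) − O(1). ∎
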